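\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}

\title{Primitive torsion in rank two via three involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee and Hooper proved that killing the $k$th powers of the primitive
elements of $F_2$ leaves an infinite group exactly when $k\ge4$, and they
identified the quotient for $k\le4$. We give a short proof of their theorem by
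writing primitive elements as products of two involutions. One $3\times3$
determinant handles all $k\ge4$, and the quotient for $k=4$ is found by hand.
We recover their faithful nine dimensional representation of that quotient and
give one of dimension four.
\end{abstract}
\maketitle

\subsection*{Keywords}
Primitive elements, Burnside-type quotients, Complex reflections

\section{Introduction}

An element of the free group $F_2=\langle a,b\rangle$ is \emph{primitive} if it
belongs to a basis. For a positive integer $k$, the $k$th powers of the
primitive elements generate a characteristic subgroup $P_k$. Put
$G_k=F_2/P_k$. Our subject is the following relative of the Burnside Problem.

\begin{ques}
For which $k$ is $G_k$ finite? Which group is it when $k$ is small?
\end{ques}

Infinite groups in which all primitive words, or all simple loops of a surface,
have finite order were constructed in \cite{AB,KS,MP}. Bou-Rabee and Hooper
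\cite{BH} found the exact threshold in rank two and described $G_k$ up to that
threshold. The table records their answer, with a smaller index in the row
$k=4$. Here $H(R)$ is the group of upper unitriangular $3\times3$ matrices over
a ring $R$, and $H_5$ is the quotient of $H(\Z)\times H(\Z)$ in which the
standard generators of the two centers are identified.

\begin{center}
\begin{tabular}{lll}
\toprule
$k$ & Order of $G_k$ & Structure\\
\midrule
$1$ & $1$ & Trivial.\\
$2$ & $4$ & $\Z/2\times\Z/2$.\\
$3$ & $27$ & $H(\Z/3)$.\\
$4$ & $\infty$ & Contains $H_5$ with index $32$.\\
$k\ge5$ & $\infty$ & \\
\bottomrule
\end{tabular}
\end{center}

For $k=4$ there are two matrix models. The first is
\begin{equation}\label{eq:four}
a\mapsto\diag(1,i,-i,1),\qquad
b\mapsto\begin{pmatrix}1&2&0&-2\\0&0&1&0\\0&-1&0&2\\0&0&0&1\end{pmatrix}.
\end{equation}
The second is the one in \cite{BH}. It sends $a$ and $b$ to the linear maps $A$
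and $B$ of $\C^9$ given by
\begin{equation}\label{eq:nine}
\begin{aligned}
A&=\diag(1,-1,-i,-i,-1,1,i,i,1),\\
B\xi&=(\xi_6+\xi_7,\ \xi_8-\xi_5,\ \xi_7+\xi_9,\ \xi_8,\ -\xi_2-\xi_3,\
\xi_1-\xi_4,\ -\xi_3,\ -\xi_4-\xi_9,\ \xi_9).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
The groups $G_k$ are as in the table. The group $G_4$ maps onto the quaternion
group of order eight, with a kernel that is torsion-free and two-step nilpotent
of Hirsch length five. Both \eqref{eq:four} and \eqref{eq:nine} define faithful
representations of $G_4$.
\end{thm}

The proof in \cite{BH} deforms representations with finite image, separately
for $k=4$, for $k=6$ and for odd $k\ge5$. It obtains a presentation of $G_4$
from a covering argument on the Farey triangulation, and then analyzes a
subgroup of index $2^{12}$ by computer.

Braid groups give another route to infiniteness. Dlugie \cite{D} identifies
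$G_k$ with the kernel of a map between truncated braid groups, and deduces from
a theorem of Coxeter \cite{C} that $G_4$ and $G_5$ are infinite. Closest to our
\S\ref{sect:reps} is the work of Chen, Lubotzky and Tiep \cite[\S2]{CLT}. They
use the relation between $\Aut(F_2)$ and the four strand braid group \cite{DFG}
to restrict the Burau representation to $F_2$. At a suitable root of unity this
gives a three dimensional representation of $G_k$, so the existence of such
representations is not new. Neither of these arguments determines $G_4$.

Our proof works throughout in the hyperelliptic extension of $F_2$, which is
generated by three involutions. Sending these to reflections shows that $G_k$
is infinite for all $k\ge4$ at once. For $k=4$, six relators say that eight
conjugates of one involution form two commuting families whose products agree,
and this is enough to determine the group. Apart from elementary algebra, the
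only input is Nielsen's classical theorem quoted in \S\ref{sect:primitive}.

The hyperelliptic extension and its Hurwitz moves are standard tools. Testing a
reflection group for finiteness by the sign of a determinant is Coxeter's
method. Groups generated by three symmetrically placed complex reflections of
order two were studied by Parker \cite{P1,P2} in connection with complex
hyperbolic lattices. The part for which we know no precedent is the treatment
of $G_4$ through Lemma~\ref{lem:key}.

\subsection*{Outline of article}
Section~\ref{sect:relations} bounds $G_k$ from above for $k\le4$, using a few
relators. Section~\ref{sect:reps} bounds it from below for $k\ge4$, using
reflections. Section~\ref{sect:P4} shows that the two bounds agree when $k=4$.

\section{Normal generators for $P_k$}\label{sect:relations}

\subsection{Primitive elements and involutions}\label{sect:primitive}

Let $W=F_2\rtimes\langle y\rangle$, where $y$ has order two and conjugates $a$
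and $b$ to their inverses. With $x=ay$ and $z=yb$ we have
\[
W=\langle x,y,z\mid x^2,y^2,z^2\rangle,\qquad a=xy,\qquad b=yz.
\]
A \emph{move} on an ordered triple of involutions replaces two adjacent entries
$(s,t)$ by $(t,tst)$ or by $(sts,s)$. We use Nielsen's theorem \cite{N}: an
automorphism of $F_2$ that acts trivially on the abelianization $\Z^2$ is
inner.

\begin{lemma}\label{lem:moves}
Every primitive element is conjugate to $x'y'$ for some triple $(x',y',z')$
obtained from $(x,y,z)$ by moves.
\end{lemma}

\begin{proof}
Attach to a triple $(x',y',z')$ the pair $(g,h)=(x'y',y'z')$. The four moves
change this pair to $(g,g^{\pm1}h)$ and $(gh^{\pm1},h)$. So they take bases of
$F_2$ to bases, and in $\Z^2$ they are the elementary operations that generate
$\SL(2,\Z)$. By Nielsen's theorem, starting from $(a,b)$ we reach a conjugate
of every basis whose image in $\Z^2$ has determinant $1$. Any primitive element
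is the first member of such a basis, since we may invert the second member.
\end{proof}

\subsection{The cases $k\le3$}

These are the classical computations for groups of small exponent.

\begin{prop}\label{prop:small}
The group $G_1$ is trivial, $G_2\cong\Z/2\times\Z/2$, and $G_3\cong H(\Z/3)$.
\end{prop}

\begin{proof}
The first claim is clear. The groups $\Z/2\times\Z/2$ and $H(\Z/3)$ have two
generators and exponents $2$ and $3$, so they are quotients of $G_2$ and $G_3$
respectively. It remains to bound orders. The relations $a^2=b^2=(ab)^2=1$ give
$|G_2|\le4$. In $G_3$ put $a_j=b^jab^{-j}$ for $j\in\Z/3$. Then
\[
a_0a_1a_2=(ab)^3=1=(ab^{-1})^3=a_0a_2a_1.
\]
So the normal subgroup $\langle a_0,a_1,a_2\rangle$ is generated by the
commuting elements $a_1$ and $a_2$, and has order at most $9$. The quotient is
generated by $b$. Hence $|G_3|\le27$.
\end{proof}

\subsection{The case $k=4$}

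Let $R\subset P_4$ be the normal closure in $F_2$ of
\begin{equation}\label{eq:relators}
a^4,\qquad (a^jb)^4\quad(0\le j\le3),\qquad (ab^2)^4.
\end{equation}
This list is equivalent to the one in \cite{BH}. The equality $R=P_4$ is not
assumed; it will come out of Theorem~\ref{thm:faithful}.

Each of $a=x\cdot y$, $a^jb=a^jy\cdot z$ and $ab^2=x\cdot zyz$ is a product of
two involutions lying outside $F_2$, and conjugation by either factor inverts
it. Hence $R$ is normal in $W$. We compute in $\Gamma=W/R$.

The subgroup $D=\langle x,y\rangle$ of $\Gamma$ consists of the elements $a^j$
and $a^jy$ with $j\in\Z/4$. The conjugates of $z$ by these elements are the
involutions
\[
s_j=a^jza^{-j}\quad\text{and}\quad t_j=a^jyzya^{-j}.
\]
Conjugation by $a$ raises the indices by one, and conjugation by $y$ exchanges
$s_j$ with $t_{-j}$.

\begin{lemma}\label{lem:key}
Every $s_j$ commutes with every $t_l$. Moreover $s_0s_1s_2s_3=t_3t_2t_1t_0$,
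and this element $c$ is central in $\Gamma$.
\end{lemma}

\begin{proof}
We have $(a^jb)^2=(a^jy)z(a^jy)^{-1}z=t_js_0$. So the relation $(a^jb)^4=1$
says that $t_j$ commutes with $s_0$. Conjugating by powers of $a$ gives the
first claim. Since $b^2=t_0s_0$, the last relator gives
\[
1=(b^2a)^4=t_0s_0\,t_1s_1\,t_2s_2\,t_3s_3=(t_0t_1t_2t_3)(s_0s_1s_2s_3).
\]
Thus the two expressions for $c$ agree. One shows that $c$ commutes with each
$t_j$, and the other that it commutes with each $s_j$, including $s_0=z$.
Finally $aca^{-1}=s_0cs_0=c$ and $ycy=t_0t_3t_2t_1=t_0ct_0=c$.
\end{proof}

In terms of $a$ and $b$,
\begin{equation}\label{eq:c}
c=(za)^4=(yba)^4=(b^{-1}a^{-1}ba)^2.
\end{equation}
Put $\alpha=s_3s_0$ and $\beta=s_1s_0$. Conjugation by $z$ inverts both. Since
$c=s_3cs_3=s_3s_0s_1s_2$, we have
\begin{equation}\label{eq:heis}
\alpha\beta\alpha^{-1}\beta^{-1}=(s_3s_0s_1)^2=(cs_2)^2=c^2.
\end{equation}
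Write $\hat g$ for $ygy$.

\begin{cor}\label{cor:form}
Every element of $\Gamma$ has an expression
\begin{equation}\label{eq:form}
c^{\,l}\cdot\alpha^m\beta^nz^{\epsilon}\cdot
\hat\alpha^{m'}\hat\beta^{n'}\hat z^{\epsilon'}\cdot d
\end{equation}
with $l,m,n,m',n'\in\Z$, $\epsilon,\epsilon'\in\{0,1\}$ and $d\in D$.
\end{cor}

\begin{proof}
Let $S=\langle s_0,\dots,s_3\rangle$, so that
$\hat S=\langle t_0,\dots,t_3\rangle$. These groups commute, so $S\hat S$ is a
subgroup. It contains $z$ and is normalized by $D$, whence $\Gamma=S\hat SD$.
The group $S$ is generated by $c$, $\alpha$, $\beta$ and $z$, and the relations
above put any word in these into the form $c^l\alpha^m\beta^nz^\epsilon$.
Conjugating by $y$ gives the corresponding form in $\hat S$.
\end{proof}

\section{Reflection representations}\label{sect:reps}

\subsection{Frames and a criterion}

Fix $k\ge4$ and put $\omega=e^{2\pi i/k}$. Let $V$ be a finite dimensional
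complex vector space with a Hermitian form $\langle\cdot,\cdot\rangle$, linear
in the second variable. The form may be indefinite or degenerate. A vector $v$
with $\langle v,v\rangle=2$ defines the reflection
\[
r_v(\xi)=\xi-\langle v,\xi\rangle v.
\]
This is an involution that preserves the form. It is unchanged when $v$ is
multiplied by a scalar of modulus one, and $r_ur_vr_u=r_{r_u(v)}$.

Call $(v_1,v_2,v_3)$ a \emph{frame} if its Gram matrix
$(\langle v_j,v_l\rangle)$ is
\[
J=\begin{pmatrix}
2&1+\omega&1+\omega\\
1+\bar\omega&2&1+\omega\\
1+\bar\omega&1+\bar\omega&2
\end{pmatrix}.
\]
A frame determines a representation $\rho:W\to\GL(V)$ that sends $x,y,z$ to
$r_{v_1},r_{v_2},r_{v_3}$.

\begin{prop}\label{prop:frame}
For any frame, $\rho$ sends each primitive element to a conjugate of
$\diag(\omega,\bar\omega,1,\dots,1)$. In particular $P_k\subset\ker\rho$.
\end{prop}

\begin{proof}
Let $(u,v)$ be adjacent entries of a frame, and put
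\[
u'=-\omega\,r_v(u)=(1+\omega)v-\omega u,\qquad
v'=-\bar\omega\,r_u(v)=(1+\bar\omega)u-\bar\omega v.
\]
Then $\langle v,u'\rangle=\langle v',u\rangle=1+\omega$. The remaining vector
of the frame has the same product with $u$ as with $v$. It has that product
with $u'$ and $v'$ as well, because in each of them the coefficients sum to
$1$. So replacing $(u,v)$ by $(v,u')$ or by $(v',u)$ gives another frame. On
the associated reflections these replacements are the moves of
\S\ref{sect:primitive}.

By Lemma~\ref{lem:moves}, each primitive element is therefore sent to a
conjugate of some $r_ur_v$ with $\langle u,v\rangle=1+\omega$. Since
$|1+\omega|<2$, the vectors $u$ and $v$ span a nondegenerate plane $U$, and
$V=U\oplus U^\perp$. On $U^\perp$ the map $r_ur_v$ is the identity. On $U$ it
has determinant $1$ and trace $|1+\omega|^2-2=\omega+\bar\omega$, so it has the
distinct eigenvalues $\omega$ and $\bar\omega$.
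\end{proof}

\subsection{All $k\ge4$}

\begin{thm}\label{thm:infinite}
The group $G_k$ is infinite for every $k\ge4$.
\end{thm}

\begin{proof}
Give $\C^3$ the form with matrix $J$, so that the standard basis is a frame. By
Proposition~\ref{prop:frame}, and since $[W:F_2]=2$, it is enough to show that
$\rho(W)$ is infinite.

If it were finite, it would preserve a positive definite Hermitian form
$(\cdot,\cdot)$. Expanding $(v_j,v_l)=(r_{v_j}v_j,r_{v_j}v_l)$ gives
\[
\langle v_j,v_l\rangle=\frac{2(v_j,v_l)}{(v_j,v_j)}.
\]
So $J$ would arise from a positive definite matrix by multiplying its rows by
positive numbers, and $\det J$ would be positive. But with
$\mu=|1+\omega|^2=(1+\omega)+(1+\bar\omega)$ we have
\[
\det J=8-6\mu+\mu^2=(\mu-2)(\mu-4)\le0,
\]
because $\mu=2+2\cos(2\pi/k)$ lies in $[2,4)$.
\end{proof}

\begin{rem}
Although it is not needed for Theorem~\ref{thm:main}, the same representation
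shows that $G_k$ is not virtually solvable for $k\ge5$. For $k=5$ the opposite
was conjectured in \cite{BH}.

Indeed $\det J\ne0$, so a nonzero invariant subspace contains some $v_j$, and
then all three. Thus $\rho$ is irreducible. If $\rho(W)$ were virtually
solvable, the Lie--Kolchin theorem would give a normal subgroup of finite index
with a common eigenvector. Its weight spaces would span $\C^3$ and be permuted
transitively by $W$. There cannot be just one, since $\rho(W)$ is infinite and
has determinants $\pm1$. So there are three lines, and one of $a$, $b$, $ab$
permutes them cyclically. That element has trace $0$, whereas
Proposition~\ref{prop:frame} gives trace $1+2\cos(2\pi/k)>0$.
\end{rem}

\subsection{Case $k=4$}\label{sect:four}

Here $\omega=i$ and $J$ is singular. We place the frame in a nondegenerate
space of one more dimension. Give $\C^4$ the coordinates $(h,p,q,w)$ and the
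Hermitian form $|p|^2+|q|^2+\bar hw+\bar wh$. The vectors
\[
v_1=(0,1,i,0),\qquad v_2=(0,1,-1,0),\qquad v_3=(1+i)(-1,1,0,0)
\]
form a frame. From now on $\rho$ is its representation. The images of
$(h,p,q,w)$ under $x$, $y$ and $z$ are
\[
(h,iq,-ip,w),\qquad (h,q,p,w),\qquad (h+2p-2w,\ 2w-p,\ q,\ w).
\]
So $\rho$ restricts to \eqref{eq:four} on $F_2$. By
Proposition~\ref{prop:frame} it kills $P_4$, and hence factors through
$\Gamma$. On the invariant hyperplane $w=1$ we have
\begin{equation}\label{eq:sj}
s_j(h,p,q)=(h+2i^{-j}p-2,\ 2i^j-p,\ q).
\end{equation}
Applying $s_3,s_2,s_1,s_0$ in turn, and omitting the fixed coordinate $q$,
gives
\begin{align*}
(h,p)&\mapsto(h+2ip-2,\ -2i-p)\mapsto(h+(2+2i)p-4+4i,\ p-2+2i)\\
&\mapsto(h+2p-2+8i,\ 2-p)\mapsto(h+8i,\ p).
\end{align*}
Therefore
\begin{equation}\label{eq:cacts}
c(h,p,q)=(h+8i,p,q).
\end{equation}

\section{The structure of $F_2/P_4$}\label{sect:P4}

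Setting $w=1$ and forgetting $h$ gives an affine action of $\Gamma$ on the
$(p,q)$-plane. In this action $c$ is trivial, and the eight elements $a^j$,
$a^jy$ of $D$ act by distinct linear maps. By \eqref{eq:sj}, the elements $z$,
$\alpha$ and $\beta$ fix $q$ and send $p$ to
\[
2-p,\qquad p-2-2i,\qquad p-2+2i
\]
respectively. The elements $\hat z$, $\hat\alpha$ and $\hat\beta$ fix $p$ and
act on $q$ by the same formulas.

\begin{thm}\label{thm:faithful}
The expression \eqref{eq:form} is unique, and $\rho$ is injective on $\Gamma$.
Consequently $R=P_4$, and \eqref{eq:four} is a faithful representation of
$G_4$.
\end{thm}

\begin{proof}
Let $g$ be given by \eqref{eq:form}. We recover the exponents and $d$ from
$\rho(g)$. The image of the origin of the plane under $g$ has first coordinate
\[
2(\epsilon-m-n)+2i(n-m).
\]
This determines $n-m$, hence the parity of $m+n$, hence $\epsilon$, and hence
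$m$ and $n$. The second coordinate determines $\epsilon'$, $m'$ and $n'$ in the
same way. We then know $\rho(c^ld)$. Its action on the plane determines $d$,
and \eqref{eq:cacts} determines $l$. This proves uniqueness and injectivity.
Since $\rho$ kills $P_4/R$, we get $R=P_4$.
\end{proof}

Thus $G_4$ has index two in $\Gamma$. Let $K$ be the normal subgroup of $G_4$
consisting of the elements that act on the plane by translations. It contains
$N=\langle\alpha,\beta,\hat\alpha,\hat\beta\rangle$.

\begin{prop}\label{prop:structure}
The group $N$ is isomorphic to $H_5$, has center $\langle c^2\rangle$, and has
index $32$ in $G_4$. The group $K$ is torsion-free and two-step nilpotent of
Hirsch length five, and $G_4/K$ is the quaternion group of order eight.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key} and \eqref{eq:heis}, the pairs $(\alpha,\beta)$ and
$(\hat\alpha,\hat\beta)$ commute with each other and have the same central
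commutator $c^2$. These are the defining relations of $H_5$. So $H_5$ maps onto
$N$, and $N$ consists of the elements
$c^{2l}\alpha^m\beta^n\hat\alpha^{m'}\hat\beta^{n'}$. Uniqueness in
\eqref{eq:form} shows that this map is injective. It also shows that the $64$
elements $c^\delta z^\epsilon\hat z^{\epsilon'}d$, with
$\delta,\epsilon,\epsilon'\in\{0,1\}$ and $d\in D$, form a right transversal
for $N$ in $\Gamma$. Hence $[G_4:N]=32$.

The matrices \eqref{eq:four} are block upper triangular, with blocks of sizes
$1,2,1$ and outer diagonal blocks equal to $1$. Their middle blocks are the
linear parts of the action on the plane, and they generate the quaternion
group. This identifies $G_4/K$, and shows that $\rho(K)$ is block
unitriangular. So $K$ is torsion-free and nilpotent of class at most two. It
contains $N$ with finite index, so its class is two and its Hirsch length is
five.
\end{proof}

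Faithfulness of any other representation can now be tested on one element.

\begin{cor}\label{cor:test}
A homomorphism from $G_4$ is injective if the image of $c$ has infinite order.
\end{cor}

\begin{proof}
Let $L$ be the kernel. Then $L\cap N$ is normal in the nilpotent group $N$ and
meets its center trivially, so $L\cap N=1$. Hence $L$ is finite, and
$L\cap K=1$ because $K$ is torsion-free. The normal subgroups $L$ and $K$
therefore commute. An affine map of the plane that commutes with the linearly
independent translations $\alpha$ and $\hat\alpha$ is a translation. So
$L\subset K$, and $L=1$.
\end{proof}

\begin{prop}\label{prop:nine}
The matrices \eqref{eq:nine} define a faithful representation of $G_4$.
\end{prop}

\begin{proof}
We first check the relators \eqref{eq:relators}. Clearly $A^4=I$. Both $A$ and
$B$ preserve
\[
U=\operatorname{span}(\e_1,\dots,\e_8)\quad\text{and}\quad
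U_0=\operatorname{span}(\e_1,\e_2,\e_5,\e_6).
\]
Both square to $I$ on $U_0$ and to $-I$ on $U/U_0$, and hence so does $AB^2$.
For $X=B$ and $X=AB^2$ it follows that $X^4-I=(X^2-I)(X^2+I)$ vanishes on $U$.
These two maps also fix the respective vectors
\[
(0,0,1,-1,-1,1,-1,-1,2)\quad\text{and}\quad(0,i,1-i,i-1,-i,0,-1-i,-1-i,2),
\]
which lie outside the hyperplane $U$. So $B^4=(AB^2)^4=I$. The matrix
$M=\diag(1,-i,-i,1,i,1,1,i,1)$, taken from \cite{BH}, commutes with $A$, and
comparing entries shows that $MBM^{-1}=AB$. Thus each $A^jB$ is conjugate to
$B$, and $(A^jB)^4=I$. Since $R=P_4$, we have a representation of $G_4$.

By \eqref{eq:c} it sends $c$ to $C^2$, where $C=B^{-1}A^{-1}BA$. The map $C$
fixes $\e_1$ and $\e_6$, and
\begin{gather*}
C\e_4=-\e_4+(i-1)\e_1,\qquad C\e_7=-\e_7+(1+i)\e_6,\\
C\e_9=\e_9+(i-1)(\e_7-\e_6)-(1+i)(\e_1+\e_4).
\end{gather*}
Hence $C^2\e_9=\e_9-2i(\e_1+\e_6)$. So $C^2$ has infinite order, and
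Corollary~\ref{cor:test} applies.
\end{proof}

Theorems~\ref{thm:infinite} and~\ref{thm:faithful}, together with
Propositions~\ref{prop:small}, \ref{prop:structure} and~\ref{prop:nine}, prove
Theorem~\ref{thm:main}.

\begin{thebibliography}{DFG82}

\bibitem[AB16]{AB}
A.~N. Admiralova and V.~V. Beniash-Krivets, \emph{On linear groups with the
property of order finiteness of all primitive words in generators}, Fundam.
Prikl. Mat. \textbf{21} (2016), no.~1, 23--35.

\bibitem[BH20]{BH}
K.~Bou-Rabee and W.~P. Hooper, \emph{The extrinsic primitive torsion problem},
Algebr. Geom. Topol. \textbf{20} (2020), 3329--3376. Citations are to
arXiv:1708.02093.

\bibitem[CLT23]{CLT}
W.~Y. Chen, A.~Lubotzky and P.~H. Tiep, \emph{Finite simple characteristic
quotients of the free group of rank 2}, arXiv:2308.14302.

\bibitem[Cox59]{C}
H.~S.~M. Coxeter, \emph{Factor groups of the braid group}, Proceedings of the
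Fourth Canadian Mathematical Congress (Banff, 1957), University of Toronto
Press, 1959, 95--122.

\bibitem[DFG82]{DFG}
J.~L. Dyer, E.~Formanek and E.~K. Grossman, \emph{On the linearity of
automorphism groups of free groups}, Arch. Math. \textbf{38} (1982), 404--409.

\bibitem[Dlu26]{D}
E.~Dlugie, \emph{Braid groups and Burnside groups}, arXiv:2607.13316.

\bibitem[KS16]{KS}
T.~Koberda and R.~Santharoubane, \emph{Quotients of surface groups and homology
of finite covers via quantum representations}, Invent. Math. \textbf{206}
(2016), 269--292.

\bibitem[MP19]{MP}
J.~Malestein and A.~Putman, \emph{Simple closed curves, finite covers of
surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J.
\textbf{168} (2019), 2701--2726.

\bibitem[Nie17]{N}
J.~Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit
zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

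\bibitem[Par06]{P1}
J.~R. Parker, \emph{Cone metrics on the sphere and Livn\'e's lattices}, Acta
Math. \textbf{196} (2006), 1--64.

\bibitem[Par08]{P2}
J.~R. Parker, \emph{Unfaithful complex hyperbolic triangle groups I:
Involutions}, Pacific J. Math. \textbf{238} (2008), 145--169.

\end{thebibliography}
\end{document}
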